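\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Self-linking numbers and Bennequin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the self-linking number of a null-homologous transverse link can be computed by Bennequin's formula, with no correction term, in every open book and on a surface of controlled genus. If the link is non-loose and $\delta$ is its defect in the Bennequin-Eliashberg inequality, at most $\frac32\delta+1$ negative bands are needed. This is optimal for $\delta=0$: we construct a transverse knot in the standard $3$-sphere that attains the Bennequin bound and is not transversely isotopic to a strongly quasipositive braid. The knot disproves conjectures of Ito and Kawamuro.
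\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bennequin \cite{Be} proved two facts about a closed $n$-braid, regarded as a transverse link in the standard contact $3$-sphere. Its self-linking number is $-n$ plus the exponent sum, and this number is at most $-\chi(\Sigma)$ for every Seifert surface $\Sigma$. Eliashberg \cite{El2} extended the inequality to all tight contact manifolds. Using open book foliations, Ito and Kawamuro reproved the inequality and extended the formula to an arbitrary open book $(S,\phi)$ \cite[Theorem 3.10]{IK1}, see also \cite{IK2}:
\begin{equation}\label{eq:IK}
sl(\hat b,[\Sigma])=-n+\widehat{\exp}(b)-\phi_*(a)\cdot[b]+c([\phi],a).
\end{equation}
They count singularities on a Seifert surface built for the purpose. The last two terms come from leaves that do not end on the braid. The genus of the surface is not controlled, so the formula carries no information about the inequality.

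For a fixed braid, the three terms after $-n$ combine into one winding number, and in that form the formula holds for rationally null-homologous braids as well (Proposition~\ref{prop:winding}). This is elementary. Our main results concern what can be gained by changing the braid within its transverse isotopy class.

A \emph{Bennequin surface} consists of $n$ meridian discs of the binding joined by twisted bands. If $p$ bands are positive and $q$ are negative, then
\begin{equation}\label{eq:ben}
sl=-n+p-q,\qquad \chi=n-p-q,
\end{equation}
exactly as in $S^3$. Let $T$ be a transverse link and $\alpha\in H_2(M,T)$ the class of a Seifert surface. Let $\chi(T,\alpha)$ be the largest Euler characteristic of a Seifert surface in this class. The \emph{defect} \cite{IK3} is
\[
\delta=\delta(T,\alpha)=\tfrac12\bigl(-\chi(T,\alpha)-sl(T,\alpha)\bigr).
\]
Let $\nu=\nu(T,\alpha)$ be the least number of negative bands in a Bennequin surface of class $\alpha$ whose boundary represents $T$. By (\ref{eq:ben}), $\nu-\delta$ is the amount by which the genus of that surface exceeds the minimum. Recall that $T$ is \emph{loose} if its complement is overtwisted.

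\medskip\noindent
\textbf{Theorem~\ref{thm:main}.}
{\em In every open book supporting $(M,\xi)$ we have
\[
0\le\delta\le\nu\le\delta+\lfloor\delta/2\rfloor+1\quad\text{if $T$ is non-loose,}\qquad
\nu=\max\{\delta,0\}\quad\text{if $T$ is loose.}
\]}

So the correction terms in (\ref{eq:IK}) can always be removed. For a non-loose link this costs at most $\delta/2+1$ in genus, however complicated the link and the open book may be. In a tight manifold the Bennequin-Eliashberg inequality is thereby strengthened to
\[
-\chi(T,\alpha)-2\nu\ \le\ sl(T,\alpha)\ \le\ -\chi(T,\alpha)-\tfrac43\max\{\nu-1,0\}.
\]

One would like to have $\nu=\delta$ whenever $\delta\ge0$. This is Conjecture~3 of \cite{IK3}, and Conjecture~1 there is its restriction to the disc open book of $S^3$. Conjecture~2 is the further special case $\delta=0$: a transverse link that attains the Bennequin bound should be represented by a strongly quasipositive braid. All three are false.

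\medskip\noindent
\textbf{Theorem~\ref{thm:example}.}
{\em There is a transverse knot of genus $3$ in $(S^3,\xi_{std})$ with self-linking number $5$ that is not transversely isotopic to a strongly quasipositive braid. It has $\delta=0$ and $\nu=1$ in every supporting open book.}

\medskip
Thus, when equality holds in the Bennequin-Eliashberg inequality, one negative band always suffices and is sometimes necessary. For $\delta\geq2$ we do not know whether $\nu\le\delta+1$, and we do not claim that the upper bound is optimal for $\delta>0$.

\subsection{Earlier work and origins of the method}

\subsubsection{Bennequin surfaces}
Ito and Kawamuro \cite{IK3} showed that a Bennequin surface of minimal genus exists if the link is allowed to move by a topological isotopy. For transverse links they obtained $\nu=\delta$ under hypotheses that include a large fractional Dehn twist coefficient, and for closed $3$-braids by using \cite{BM}. Fibered links with $\delta=0$ are treated in \cite{EV}, where Giroux torsion appears as an obstacle in manifolds other than $S^3$. The case $\delta=0$ for loose knots is essentially due to Baader, Cieliebak and Vogel \cite{BCV}. We know of no earlier general upper bound for $\nu$ in terms of $\delta$.

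Recently Iida and Suzuki \cite{IS} proved that a Seifert surface in $(S^3,\xi_{std})$ that realizes the Bennequin equality is \emph{smoothly} isotopic to a quasipositive surface. Their isotopy need not preserve the transverse type of the boundary. Theorem~\ref{thm:example} shows that in general it cannot be made to do so. Theorem~\ref{thm:main} shows that the transverse type can be kept at the price of one tube, and that this works for non-loose links in any contact manifold.

\subsubsection{Ribbons and bypasses}
Baader and Ishikawa \cite{BI} in $S^3$, and Hayden \cite{Ha} in general, identified Legendrian ribbons with Bennequin surfaces that have no negative band. Proposition~\ref{prop:convert} extends this to negative bands, by Hayden's method and with the fronts of Gay and Licata \cite{GL}. The proof of Theorem~\ref{thm:main} then uses the bypass rotation of Honda, Kazez and Mati\'c \cite{HKM2}. The new point is that a single tube provides a bypass that can be used any number of times.

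The six-point relation in sutured Floer homology \cite{HKM4} was applied to the negative annuli of a Seifert surface by Iida and Suzuki. They use the fact that at least one of the two alternative terms is nonzero. We arrange that both are nonzero, and we separate them by a surgery.

\section{Basics of Bennequin surfaces}

Throughout, $(M,\xi)$ is a closed cooriented contact $3$-manifold, supported by an open book with binding $B$ and pages $S_t$. Seifert surfaces are connected. We follow \cite{IK1} for open book foliations and \cite{Gi1,Ho} for convex surfaces. For a Seifert surface $\Sigma$ of $T$ we put $\delta(\Sigma)=\frac12(-\chi(\Sigma)-sl(T,[\Sigma]))$. Attaching a tube to $\Sigma$ raises $\delta(\Sigma)$ by one and keeps the class.

\subsection{Bennequin surfaces and characteristic foliations}

\begin{definition}
A \emph{Bennequin surface} \cite{IK3} is a Seifert surface of a closed braid that is a union of positive meridian discs of $B$ and bands. The open book foliation is radial on each disc and has one hyperbolic point in each band, whose sign is the sign of the band.

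A surface with positively transverse boundary is \emph{sinkless} if its characteristic foliation is Morse-Smale and has no sinks and no closed leaves.
\end{definition}

The equalities (\ref{eq:ben}) follow from \cite[Propositions 2.11 and 3.2]{IK1}. By the structural stability theorem of \cite{IK1}, a Bennequin surface is sinkless for a suitable supported contact structure, and its saddles have the signs of its bands. We prove the converse. It shows in particular that $\nu$ does not depend on the open book.

\begin{proposition}\label{prop:convert}
A sinkless surface $F$ is isotopic to a Bennequin surface whose boundary represents the transverse link $\partial F$.
\end{proposition}

\begin{proof}
By Gray's theorem we may deform $\xi$ along the way, among supported contact structures. Let $\eta$ denote a contact form.

\textbf{(Step 1)} \emph{Surfaces from signed graphs.}
Let $e$ be a parametrized Legendrian arc and $v$ a vector field along it. Put $u=\eta(v)$ and $y=d\eta(e',v)$. Displacing $e$ by $\e v$ changes $\eta(e')$ from $0$ to $\e(u'-y)+O(\e^2)$. Call $v$ a \emph{band field} of sign $\pm$ if $u'<y$ everywhere, $u$ has a single zero, and at that zero $u'<0$ and $\pm y>0$.

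Let $G$ be a Legendrian graph with a sign on each edge. We may assume that near each vertex the edges are rays in a disc with radial characteristic foliation. Along the rest of each edge choose a band field of the given sign, tangent at its ends to the boundaries of the discs. The discs and the thin bands $\{e+sv:|s|\le\e\}$ form a surface whose boundary is positively transverse after rounding corners. Once the position of the zero of $u$ is fixed, the possible fields form a nonempty convex set. Hence, up to isotopy through surfaces with transverse boundary, this surface depends only on the isotopy class of the signed Legendrian graph.

The surface $F$ arises in this way. Let $G$ consist of the sources and the stable separatrices, give each edge the sign of its saddle, and take $v$ tangent to $F$. Then $u$ vanishes only at the saddle, where $y$ is the divergence. At the saddle $u'<y$, because the direction across the edge is repelling. We obtain $u'<y$ elsewhere by multiplying $v$ by a positive function that decreases fast enough towards the saddle. As there are no sinks or closed leaves, $F$ shrinks along its leaves to the union of the discs and bands. By creating a source and a positive saddle on an edge \cite{Gi1}, we may also subdivide the edges of $G$ at will.

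\textbf{(Step 2)} \emph{Putting the edges into pages.}
Let $t\in\RR/2\pi\Z$ be the page parameter. We take $\xi=\ker(dz+r^2dt)$ near $B$, and $\xi=\ker(dt+\lambda)$ on the wedge $|t|\le1$ minus $B$. Here $\lambda$ is a complete Liouville form on the open page, independent of $t$, whose Liouville field $Z$ is gradient-like for a Morse function. After rounding, the complement of the wedge is a standard neighborhood of a Legendrian spine of a page \cite{Et}. The graph $G$ can be made disjoint from that spine, so a contact isotopy moves $G$ into the interior of the wedge.

Let $\Lambda$ be the graph of points in the page that do not flow to $B$ under $Z$. Off $\Lambda$, extend $z$ to be constant along $Z$. Then $\lambda=dz/\rho$ with $\rho\in(0,\infty)$, and $\rho=r^2$ near $B$. A Legendrian arc in this region is determined by its front in the $(t,z)$-plane, which has slope $-\rho$.

We allow two degenerate features in fronts. A corner stands for a segment along which only $\rho$ varies. A horizontal segment stands for a bivalent vertex on $B$, whose edges leave in the pages through the ends of the segment. If we push such a vertex a little into the sector between its edges and round it, the segment becomes slightly decreasing. So making part of a front horizontal amounts to a subdivision and an isotopy.

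Put $G$ in general position. Slide each vertex along $Z$ to $B$, with its edges trailing behind, so that they arrive radially in distinct pages. Now $G$ crosses $\Lambda\times[-1,1]$ in finitely many points. We may assume that these points, the cusps, the double points of the front and the ends of the edges have distinct values of $t$. Keep a short arc around each crossing with $\Lambda\times[-1,1]$ and around each cusp, cutting the two branches of a cusp at the same value of $t$. The rest of the front consists of graphs of decreasing functions $z(t)$. Replace them by nearby staircases, that is, non-increasing functions that are constant outside finitely many short intervals, called steps. We can arrange the following.
\begin{enumerate}
\item The $t$-intervals occupied by the steps and the kept arcs are pairwise disjoint, and every old edge begins and ends with a step.
\item The staircases cross only at the old double points, and there the strand with the larger $\rho$ is on a step.
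\item The horizontal segments and the old vertices have distinct heights $z$.
\end{enumerate}
By (2), linear interpolation from the old front to the new one creates no tangencies between strands. Hence it defines an isotopy.

Each new edge runs from $B$ to $B$ in a slab $\{t\in J\}$ of its own. Its projection to the page is embedded, being a step or a kept arc together with two orbits of $Z$. Turn one end of the edge about $B$, inside the slab, until both ends lie in the same page. This changes the projection only slightly and keeps it embedded. An isotopy in the $t$-direction, supported in the slab and away from $B$, now moves the edge into that page. We may take $\eta=dt+\lambda$ on the support. The isotopy changes this form by an exact form, so the contact structure stays supported by the open book.

\textbf{(Step 3)} \emph{Choosing the bands.}
Now the vertices lie on $B$ and the edges lie in distinct pages. Use small meridian discs at the vertices. Along an edge choose a field $v$, tangent to the discs at its ends, such that $\tau=dt(v)$ has negative derivative and changes sign. At the zero of $\tau$, let the orientation of $(e',v)$ in the page be the sign of the edge. On the thin band $t$ is $s\tau$ plus a constant, up to higher order in $s$. So the band has one hyperbolic point, and both of its sides are positively transverse to the pages. We obtain a Bennequin surface.

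Let $h(r)$ be a non-decreasing function equal to $r^2$ very near $B$ and to $1$ outside a small neighborhood of $B$. The forms $\eta+kh\,dt$ with $k\ge0$ are supported contact forms, and $G$ is Legendrian for all of them. Passing from $\eta$ to $\eta+kh\,dt$ adds $kh\tau$ to $u$ and $kh\tau'$ to $u'-y$. For large $k$ the field $v$ is therefore a band field of the right sign. Step 1 completes the proof.
\end{proof}

\subsection{Convex Seifert surfaces}\label{sec:convex}

Let $L$ be a Legendrian link whose positive transverse push-off is $T$. Negative stabilization does not change the push-off. Hence any Seifert surface of $T$ can be isotoped to a convex surface $\Sigma$ bounded by such an $L$, with every component of $L$ meeting the dividing set $\Gamma$. Let $R_\pm$ be the positive and negative regions.

\begin{definition}
A component $X$ of $R_-$ is \emph{anchored} if it meets $\partial\Sigma$, and \emph{free} otherwise. We write $m(X)$ for the number of arcs in $X\cap\partial\Sigma$.
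\end{definition}

We have $tb(L)=-\sum m(X)$, $rot(L)=\chi(R_+)-\chi(R_-)$ and $\chi(\Sigma)=\chi(R_+)+\chi(R_-)+tb(L)$. Since $sl=tb-rot$,
\begin{equation}\label{eq:defect}
\delta(\Sigma)=\sum_X\bigl(m(X)-\chi(X)\bigr).
\end{equation}
Suppose that $T$ is non-loose. Then no closed dividing curve is contractible. Otherwise Giroux's criterion would give an overtwisted disc disjoint from $L$, and $T$ can be taken arbitrarily close to $L$. In particular every term in (\ref{eq:defect}) is non-negative, and a region with a closed dividing curve in its boundary is not simply connected.

\begin{lemma}\label{lem:anchored}
If all components of $R_-$ are anchored, then $\Sigma$ is isotopic to a Bennequin surface whose boundary represents $T$.
\end{lemma}

\begin{proof}
The region $R_-$ is obtained from a neighborhood of $R_-\cap\partial\Sigma$ by attaching $1$-handles. By Giroux's flexibility theorem we may thus realize a foliation with no closed leaves and no saddle connections, whose only sinks lie on $\partial\Sigma$. We put one sink on each arc of $R_-\cap\partial\Sigma$ and one saddle on each arc of $R_+\cap\partial\Sigma$. Then $L$ is attracting. Removing a thin collar leaves a sinkless surface bounded by the positive push-off of $L$. Apply Proposition~\ref{prop:convert}.
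\end{proof}

\section{The self-linking number}

\subsection{A formula for a fixed braid}

Let $K$ be a closed braid and $P=K\cap S_0$. Choose a diffeomorphism $\psi$ of $(S,P)$, equal to the identity near $\partial S$ and rigid near $P$, so that $K$ is $P\times[0,1]$ with $(x,1)\sim(\psi(x),0)$. Fix a nowhere zero vector field on $S\setminus P$ that is radial near $P$. Let $A$ be an oriented multi-curve whose ends are perpendicular to $\partial S$ or radial at $P$. We write $w(A)$ for the total number of turns of its tangent relative to the vector field.

The difference $w(A)-w(\psi(A))$ depends only on the class of $A$ in $H_1(S,\partial S\cup P)$. Indeed, it is the degree along $A$ of the angle between the field and its pull-back by $\psi$. The relation between the term $c$ of (\ref{eq:IK}) and winding numbers is already noted in \cite[\S3.5]{IK1}.

\begin{proposition}\label{prop:winding}
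Let $F$ be a rational Seifert surface of $K$ of order $r\geq1$, and put $A=F\cap S_1$. The rational self-linking number \cite{BE} satisfies
\[
r\cdot sl(K,[F])=-[F]\cdot B+w(A)-w(\psi(A)).
\]
\end{proposition}

\begin{proof}
Give $F$ an open book foliation, with $e_\pm$ elliptic and $h_\pm$ hyperbolic points. The Euler number computation behind \cite[Proposition 3.2]{IK1} applies to rational Seifert surfaces as in \cite{BE}. It gives $r\cdot sl=-(e_+-e_-)+(h_+-h_-)$, and $e_+-e_-=[F]\cdot B$.

The number $w(F\cap S_t)$ changes only at hyperbolic points. Near a positive one, $F$ is the graph $t=x^2-y^2$ and the leaves are directed by $(-y,-x)$. Each of the two local leaves turns by $-\frac14$ for $t<0$ and by $+\frac14$ for $t>0$, so $w$ increases by one. At a negative hyperbolic point the leaves are reversed and $w$ decreases by one. Since $F\cap S_0=\psi(A)$, we get $h_+-h_-=w(A)-w(\psi(A))$.
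\end{proof}

\subsection{Bypasses that can be used again}

In this subsection and the next, $T$ is non-loose and $\Sigma$ is as in \S\ref{sec:convex}. Bypasses are attached on the positive side.

We write an attaching arc as $(a,p)$, where $a\subset R_-$ and $p\subset R_+$ are its two halves. They share the midpoint of the arc, which lies on $\Gamma$. The bypass attachment lemma \cite[Lemma 3.12]{Ho} can be stated as follows. The region $R_-$ is cut along $a$, and one side of the cut is joined, by a band along $p$, to the negative region at the far end of $p$. Likewise $R_+$ is cut along $p$, and one side of the cut is joined, by a band along $a$, to the positive region at the far end of $a$. We call these the \emph{active} sides of $a$ and $p$. They lie on opposite sides of $a\cup p$.

If the active side of one half is a disc bounded by that half and an arc of $\Gamma$, the attachment does not change the dividing set. Along such a \emph{trivial} arc a bypass always exists, by the Right-to-Life Principle \cite[Proposition 1.2]{HKM1}. The next lemma is the bypass rotation lemma \cite[Lemma 5.1]{HKM2}, together with a conclusion that comes out of its proof.

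\begin{lemma}\label{lem:rotate}
Suppose that there is a bypass along $(a,p)$. Let $(a',p')$ be a disjoint attaching arc such that $a'$ is a nearby parallel copy of $a$ on its inactive side, or $p'$ is a nearby parallel copy of $p$ on its inactive side. Then there is a bypass along $(a',p')$, and after attaching it there is still a bypass along $(a,p)$.
\end{lemma}

\begin{proof}
Attach the given bypass. The strip between the two parallel halves becomes a disc on the active side of the corresponding half of $(a',p')$. So $(a',p')$ is now trivial, and we can attach a bypass along it. The arcs are disjoint, so the layer formed by the two attachments can also be built in the opposite order.
\end{proof}

For an attaching arc $(a,p)$ we use the following notation.
\begin{itemize}
\item $U$ is the component of $R_-$ cut along $a$ that contains the active side of $a$.
\item $W$ is the component of $R_+$ cut along $p$ that contains the active side of $p$.
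\item $Q$ is the component of $R_+$ that contains $p$.
\end{itemize}

\begin{definition}
A bypass along $(a,p)$ is \emph{good} if
\begin{enumerate}
\item[(G1)] $a$ separates an anchored component of $R_-$, and $U$ is disjoint from $\partial\Sigma$ and not simply connected;
\item[(G2)] $W$ is not simply connected and $b_1(Q)\ge2$.
\end{enumerate}
\end{definition}

By (G1), one boundary component of $U$ consists of $a$ and an arc of $\Gamma$ adjacent to $Q$. All the others are closed dividing curves. Hence
\begin{equation}\label{eq:adjacent}
\text{no component of $R_+$ adjacent to $U$ is simply connected.}
\end{equation}

\begin{lemma}\label{lem:aim}
Suppose that there is a good bypass along $(a,p)$, and let $x$ be a point of $\Gamma\cap\partial Q$ other than an endpoint of $a$. Then there is a good bypass along an arc $(a',p')$ such that $a'$ is parallel to $a$ and $p'$ ends at $x$.
\end{lemma}

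\begin{proof}
As $W$ is not simply connected, it contains a non-separating arc $p_1$ that starts next to the midpoint, on the active side of $p$, and ends on $\Gamma$. By Lemma~\ref{lem:rotate} there is a bypass whose halves are $p_1$ and a parallel copy of $a$.

Let $Y$ be $Q$ cut along $p_1$. It is connected and $b_1(Y)\ge1$. Choose an arc $p'\subset Y$ from a point next to the new midpoint, on the active side of $p_1$, to $x$. If both ends lie on the same component of $\partial Y$, take $p'$ boundary parallel, with the disc on its inactive side. Otherwise $p'$ is non-separating in $Q$. In either case the active side of $p'$ in $Q$ is not simply connected. Apply Lemma~\ref{lem:rotate} again.
\end{proof}

\begin{lemma}\label{lem:move}
Suppose that there is a good bypass along $(a,p)$, and that $p$ ends on $\partial U$ or on a free component $A$. Let $a'$ be a non-separating arc in $U$ that starts next to the midpoint. Let $P$ be the component of $R_+$ cut along $p$ at the far end of $a'$, and assume that $P$ is not simply connected. Let $p'$ be a parallel copy of $p$ on its inactive side.

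Then we can attach a bypass along $(a',p')$, after which there is still a good bypass along $(a,p)$. The new $Q$ contains $P$. If $p$ ends on $A$, the new $U$ contains $A$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rotate} gives both bypasses, so we only check (G1) and (G2).

The surface $U$ cut along $a'$ is connected. The new $U$ is obtained from it by adding a band along $p'$. This band either returns to the same surface or joins it to $A$, which is not simply connected. In both cases the new $U$ is not simply connected and misses $\partial\Sigma$. Nothing changes on the inactive side of $a$, so (G1) holds.

The region $R_+$ is cut along $p'$, and the strip between $p$ and $p'$ is joined to $P$ by a band along $a'$. The new $W$ still contains the old one. The new $Q$ is the union of $W$ and $P$, connected by this strip and band. If $P=W$, its first Betti number is $b_1(W)+1$. Otherwise it is $b_1(W)+b_1(P)$. So (G2) holds.
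\end{proof}

\subsection{The effect of one tube}

Remove the anchored components of $R_-$ from $\Sigma$. We call the remaining components \emph{chambers}. A chamber is \emph{bad} if it contains a free component.

\begin{lemma}\label{lem:count}
There are at most $\delta(\Sigma)+1$ chambers.
\end{lemma}

\begin{proof}
An anchored component $X$ has $m(X)$ dividing arcs and at most $1-\chi(X)$ closed dividing curves in its boundary. So it is adjacent to at most $m(X)-\chi(X)+1$ chambers. Since $\Sigma$ is connected, the number of chambers is at most $1+\sum(m(X)-\chi(X))$, summed over the anchored components. Now use (\ref{eq:defect}).
\end{proof}

\begin{proposition}\label{prop:tube}
Let $C_0$ and $C_1$ be bad chambers, possibly equal. After attaching one tube to $\Sigma$ and an isotopy fixing $\partial\Sigma$, we obtain a convex surface whose only free components are the old ones outside $C_0\cup C_1$. The other bad chambers are unchanged.
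\end{proposition}

\begin{proof}
\textbf{(Step 1)} \emph{The first good bypass.}
Choose a point $x_0\in\Gamma$ between an anchored component and a positive component $P_0\subset C_0$. Choose a point $x_1\in\Gamma$ between a free component $A_1\subset C_1$ and a positive component $P_1\subset C_1$. Every positive component in a bad chamber is adjacent to a free component, because the chamber is connected. Hence $P_0$ and $P_1$ are not simply connected.

Join $x_0$ to $x_1$ by a Legendrian arc on the positive side of $\Sigma$, stabilize the arc once, and attach a tube along the boundary of its standard neighborhood. The new surface is convex. The tube is the union of a negative strip and a positive strip, both running from $x_0$ to $x_1$.

The stabilizing half-disc gives a bypass on the outside of the tube \cite{EH}. Its attaching arc $(a,p)$ goes once around the tube, and $a$ and $p$ are cocores of the two strips. Their active sides face opposite ends of the tube. The local model $dz-y\,dx$ of a Legendrian arc has the symmetry $(x,y,z)\mapsto(-x,-y,z)$, which reverses the arc and preserves the contact form. So for one of the two stabilizations the active side of $a$ faces $x_1$, and that of $p$ faces $x_0$. We use this one.

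Then $U$ is $A_1$ together with half a strip, $W$ contains $P_0$, and $Q$ is $P_0\cup P_1$ together with a strip. Whether or not $P_0=P_1$, we have $b_1(Q)\ge2$. So the bypass is good.

\textbf{(Step 2)} \emph{Anchoring the free components.}
Let $C$ be the union of $C_0$, $C_1$ and the tube, with the inactive half of the negative strip removed. It is connected, and its negative part consists of $U$ and free components. All the attachments below take place in $C$, so this description persists. Suppose that $C$ still contains a free component.

\textbf{(Case 1)} $Q$ is adjacent to a free component $A$. By Lemma~\ref{lem:aim} we may assume that $p$ ends on $A$. Then $p$ joins two different boundary components of $Q$, so it does not separate $Q$. Take any non-separating arc $a'\subset U$ starting next to the midpoint. The component $P$ at its far end is either $W$ or a component of $R_+$ other than $Q$. By (G2) and (\ref{eq:adjacent}) it is not simply connected. Lemma~\ref{lem:move} now makes $A$ part of $U$, creates no free component, and leaves a good bypass.

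\textbf{(Case 2)} $Q$ is adjacent to no free component. Since $C$ is connected, some positive component $P\ne Q$ is adjacent both to $U$ and to a free component. By Lemma~\ref{lem:aim} we may assume that $p$ ends on $\partial U$. Let $a'\subset U$ end on a closed dividing curve between $U$ and $P$. This arc joins two different boundary components of $U$, so it is non-separating. Apply Lemma~\ref{lem:move}. The free components are unchanged and the new $Q$ contains $P$, so we are in Case~1.

Each application of Case 1 reduces the number of free components in $C$. After finitely many steps none is left.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $T$ be a null-homologous transverse link in $(M,\xi)$ and $\alpha$ a Seifert surface class. Fix any supporting open book, and put $\delta=\delta(T,\alpha)$ and $\nu=\nu(T,\alpha)$.
\begin{enumerate}
\item If $T$ is non-loose, then $0\le\delta\le\nu\le\delta+\lfloor\delta/2\rfloor+1$. More precisely, after at most $\lfloor\delta(\Sigma)/2\rfloor+1$ tubes are attached, any Seifert surface $\Sigma$ is isotopic to a Bennequin surface whose boundary represents $T$.
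\item If $T$ is loose, then $\nu=\max\{\delta,0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{eq:ben}), a Bennequin surface $F$ has exactly $\delta(F)$ negative bands. So $\nu\ge\max\{\delta,0\}$ in both cases.

(1) We have $\delta\ge0$ by (\ref{eq:defect}). Make $\Sigma$ convex and apply Proposition~\ref{prop:tube} to the bad chambers, two at a time. By Lemma~\ref{lem:count} this uses at most
\[
\lceil(\delta(\Sigma)+1)/2\rceil=\lfloor\delta(\Sigma)/2\rfloor+1
\]
tubes. All negative components are then anchored, and Lemma~\ref{lem:anchored} applies. Taking $\Sigma$ of minimal genus gives the bound on $\nu$.

(2) Attaching tubes if necessary, take a Seifert surface $\Sigma$ of class $\alpha$ with $\delta(\Sigma)=\max\{\delta,0\}$. Choose a handle decomposition of $\Sigma$ with no $2$-handles and at least $\delta(\Sigma)$ $1$-handles. It gives a Morse-Smale foliation with no sinks or closed leaves, in which we can make exactly $\delta(\Sigma)$ saddles negative. This foliation is induced by a germ $\xi'$ of contact structure along $\Sigma$, equal to $\xi$ near $T$.

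The plane fields $\xi$ and $\xi'$ have the same relative Euler number on $\Sigma$, so they are homotopic along $\Sigma$ relative to $T$. We now use Eliashberg's classification of overtwisted contact structures in its relative form \cite{El1}. It extends $\xi'$ to a contact structure on $M$ that is overtwisted away from $T$ and homotopic to $\xi$ relative to a neighborhood of $T$. As $T$ is loose, it also shows that $\xi'$ is isotopic to $\xi$ relative to a neighborhood of $T$. Hence $T$ bounds a sinkless surface isotopic to $\Sigma$. Apply Proposition~\ref{prop:convert}.
\end{proof}

\section{On equality in the Bennequin-Eliashberg inequality}

Here we show that the tube in Theorem~\ref{thm:main} cannot be omitted. By a \emph{ribbon} we mean a surface with positively transverse boundary on which the differential of some contact form is an area form. A sinkless surface with no negative saddle is a ribbon. A non-separating curve on a ribbon can be realized as a Legendrian knot, disjoint from the boundary, whose contact framing is the surface framing (see \cite[\S2]{EV}).

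\subsection{Construction of the knot}

The circle action $(z_1,z_2)\mapsto(e^{i\theta}z_1,e^{-i\theta}z_2)$ on $S^3$ preserves $\xi_0=\xi_{std}$ and has quotient $S^2$. The Legendrian fibers of an invariant contact structure project to a multi-curve in $S^2$, its dividing set, which determines the structure up to isotopy \cite{Gi2}. For $\xi_0$ it is the equator $\Gamma_0$.

Take three disjoint arcs $\kappa_0,\kappa_1,\kappa_2$ from the northern to the southern hemisphere. The arc $\kappa_0$ is a zigzag that crosses $\Gamma_0$ at three successive points $x_1,x_2,x_3$. The arc $\kappa_1$ is short and crosses once, between $x_1$ and $x_2$. The arc $\kappa_2$ is short and crosses once, between $x_2$ and $x_3$. Let $A_i$ be the annulus over $\kappa_i$, oriented so that its boundary $K_i\cup K_i'$ is positively transverse. Let $T^0$ be the union of these six fibers. The complement of a neighborhood of the annuli is $P\times S^1$, where $P$ is a pair of pants.

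Let $D$ be a thin disc around the part of $\kappa_0$ from $x_1$ to $x_3$, and let $V$ be the solid torus over $D$. The curve $\Gamma_0$ meets $D$ in three parallel chords. Rotate this chord diagram by one sixth of a turn, in either direction. We obtain two multi-curves, each of which can be drawn to cross $\kappa_0$ once. One of them, $\Gamma_1$, is connected. The other, $\Gamma_2$, consists of three circles, each crossing one of the arcs $\kappa_i$. Therefore
\begin{equation}\label{eq:nonisolating}
\text{for $i=1,2$, every component of $P\setminus\Gamma_i$ meets $\partial P$.}
\end{equation}
Let $\xi_1$ and $\xi_2$ be invariant contact structures with these dividing sets. We choose them equal to $\xi_0$ outside $V$ and equal to each other near $A_0$. Each annulus $A_j$ is a ribbon for both.

Next choose disjoint arcs $\beta_1,\dots,\beta_5$ with ends on $T^0$ and interiors disjoint from $V$ and the annuli. The arc $\beta_1$ joins $K_0$ to $K_0'$. The others join $K_0$ to $K_1$, $K_1'$, $K_2$ and $K_2'$. We require the following.
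\begin{enumerate}
\item[(B1)] The projection of $\beta_1$ to $P$ cannot be homotoped off any essential simple arc of $P$, with its ends free to move on $\partial P$.
\item[(B2)] Each $\beta_j$ has a figure-eight knot tied in it inside a small ball.
\end{enumerate}
Condition (B1) holds for a sufficiently complicated path, since $P$ contains only six essential simple arcs up to isotopy.

Make the $\beta_j$ Legendrian, continuing leaves of the annuli at their ends, and attach positive bands along them. We obtain a surface $\Sigma$ with $\chi(\Sigma)=-5$. Its boundary is a transverse knot $T$, because the five bands connect the six components of $T^0$. By invariance the annuli contribute nothing to the relative Euler number of $\xi_0$, and each band contributes one positive saddle. So $sl(T)=5$, and by the Bennequin inequality $T$ has genus $3$ and $\delta=0$. For $\xi_1$ and $\xi_2$ the surface $\Sigma$ is a ribbon.

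Let $d\subset\Sigma$ be a simple closed curve that runs once along $\beta_1$ and once across $A_0$. Let $f\in\Z$ be its surface framing. Stabilizing $\beta_1$ lowers $f$, so we may assume that $f\le-4$.

\subsection{Uniqueness of the Seifert surface}

\begin{proposition}\label{prop:unique}
Every genus $3$ Seifert surface of $T$ is isotopic to $\Sigma$.
\end{proposition}

\begin{proof}
Any two Seifert surfaces of minimal genus are joined by a sequence of such surfaces in which consecutive ones have disjoint interiors \cite{ST}. So it is enough to treat a genus $3$ surface $F$ whose interior is disjoint from $\Sigma$. This surface is incompressible, and the complement of $\Sigma$ is irreducible.

\textbf{(Step 1)}
By (B2), the $j$-th band passes through a ball inside a knotted tube. The rest of the ball is a figure-eight knot exterior $E_j$ disjoint from $\Sigma$. Let $D_j$ be a meridian disc of the solid torus $S^3\setminus E_j$ that meets $\Sigma$ in a cocore of the band. The band does not separate $\Sigma$, so some curve on $\Sigma$ has winding number one in this solid torus. Hence $\partial E_j$ is incompressible in the complement of $\Sigma$.

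Minimize the intersection of $F$ with these tori. Since $E_j$ is hyperbolic, each component of $F\cap E_j$ has negative Euler characteristic. The surface $F\cap E_j$ is null-homologous in $(E_j,\partial E_j)$, because $\partial D_j$ has linking number zero with $T$. If it were nonempty, we could replace it by annuli near $\partial E_j$. No sphere would result, since $\partial E_j$ cuts no disc from $F$. Discarding closed components would then give a Seifert surface of smaller genus. So $F$ misses every $E_j$.

\textbf{(Step 2)}
After removing trivial circles, $F\cap D_j$ consists of one arc parallel to the cocore and some circles parallel to $\partial D_j$. Let $k$ be the total number of circles. Cut $F$ along all the $D_j$ and cap the circles on both sides. This gives a surface with boundary $T^0$ and Euler characteristic $2k$.

Any two components of $T^0$ link, so no component of this surface is a disc. Therefore at least $k$ components are spheres. Each sphere contains at least two of the $2k$ caps, because the circles are essential in the complement of $\Sigma$. So every cap lies on a sphere. If $k>0$, these spheres come from a closed component of $F$, which is impossible. Hence $k=0$.

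\textbf{(Step 3)}
Thus $F$ consists of the five bands and three annuli bounded by $T^0$, whose interiors miss the $A_i$ and the $\beta_j$. An incompressible annulus in $P\times S^1$ whose boundary consists of fibers is either boundary parallel or isotopic to the annulus over an essential simple arc. The second case is excluded by (B1). So each annulus is parallel to the $A_i$ with the same boundary.

The region between these two annuli either contains $\beta_j$ or misses its interior. It cannot contain $\beta_1$, by (B1). It cannot contain the other arcs, which join different annuli. Pushing $F$ across these regions gives an isotopy to $\Sigma$.
\end{proof}

\subsection{The obstruction}

A contact manifold $(X,\xi)$ with convex boundary has an invariant $EH(\xi)$ in the sutured Floer homology $SFH(-X)$ \cite{HKM3}. We suppress the sutures and use $\Z/2\Z$ coefficients. The groups are natural by \cite{JTZ}. We need the following facts.
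\begin{enumerate}
\item[(E1)] $EH(\xi)$ lies in the summand of $SFH(-X)$ given by the relative $\mathrm{Spin}^c$ structure of $\xi$.
\item[(E2)] If $EH(\xi)\ne0$, the same holds for every compact submanifold with convex boundary \cite[Corollary 1.2]{HKM4}.
\item[(E3)] Suppose that $X$ is cut along a convex surface with Legendrian boundary, whose dividing set consists of boundary parallel arcs cutting off disjoint half-discs. If the cut manifold has nonzero invariant, so does $X$ \cite[\S6]{HKM3}.
\item[(E4)] An $S^1$-invariant contact structure on $P\times S^1$ has nonzero invariant if every complementary region of its dividing set meets $\partial P$ \cite[Theorem 1.5]{HKM4}.
\item[(E5)] Suppose that three contact structures agree outside a solid torus $D\times S^1$. If inside it they are $S^1$-invariant, and given by the three rotations of three parallel chords, then their invariants sum to zero \cite[Theorem 1.1 and \S7]{HKM4}.
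\item[(E6)] Surgery on a framed knot $d\subset X$ induces a linear map $\Phi:SFH(-X)\to SFH(-X_d)$ that depends only on the isotopy class of the framed knot. If $d$ is Legendrian for $\xi$ and the surgery is the contact $(+1)$-surgery, then $\Phi$ sends $EH(\xi)$ to the invariant of the surgered contact structure \cite[Theorem 11.24]{Ju}.
\end{enumerate}

\begin{proposition}\label{prop:obstruct}
No Legendrian knot in $(S^3\setminus T,\xi_0)$ with $tb=f$ is isotopic to $d$ in $S^3\setminus T$.
\end{proposition}

\begin{proof}
Suppose that $d'$ is such a knot. Take a thin tube around $T$ that misses $V$ and the isotopy from $d'$ to $d$. Let $X$ be the complement of a standard neighborhood of a Legendrian approximation of $T$ inside this tube. The three structures $\xi_i$ agree near $\partial X$, and by (E5)
\begin{equation}\label{eq:triple}
EH(\xi_0)=EH(\xi_1)+EH(\xi_2)\quad\text{in }SFH(-X).
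\end{equation}
Let $X_d$ be the result of surgery on $d$ with coefficient $f+1$, and let $\Phi$ be the map in (E6).

The structures $\xi_1$ and $\xi_2$ agree near $\Sigma$, which is a ribbon for both. So we can make $\Sigma\cap X$ convex with Legendrian boundary, with $R_-$ a union of boundary parallel half-discs, and realize $d\subset R_+$ as a Legendrian knot with $tb=f$. For $i=1,2$ let $\xi_i'$ be the structure on $X_d$ obtained from $\xi_i$ by contact $(+1)$-surgery on $d$. Then (\ref{eq:triple}) gives
\begin{equation}\label{eq:sum}
\Phi(EH(\xi_0))=EH(\xi_1')+EH(\xi_2').
\end{equation}

\emph{Both terms are nonzero.} Cut $(X,\xi_i)$ along $\Sigma$. The result is a submanifold of the complement of standard neighborhoods of the three Legendrian fibers on the annuli. That complement is $P\times S^1$ with the dividing set $\Gamma_i\cap P$. By (\ref{eq:nonisolating}), (E4) and (E2), the cut manifold has nonzero invariant. The surgery on $d$ only changes the regluing along $\Sigma$, by a Dehn twist supported in $R_+$. So $EH(\xi_i')\ne0$ by (E3).

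\emph{They lie in different summands.} The structures $\xi_1'$ and $\xi_2'$ differ only in the two solid tori into which $A_0$ divides $V$. Let $c_+$ and $c_-$ be fibers in these solid tori. In each half of $D$, the multi-curves $\Gamma_1$ and $\Gamma_2$ have one boundary parallel chord each, and the half-discs that these chords cut off have opposite signs. Computing $\chi(R_+)-\chi(R_-)$, we find that the relative Euler numbers of $\xi_1$ and $\xi_2$ differ by $2$ on one half of $D$ and by $-2$ on the other. Hence the difference of the relative Euler classes of $\xi_1'$ and $\xi_2'$ is Poincar\'e dual to $\pm2([c_+]-[c_-])$.

The fibers $c_\pm$ cobound an annulus in $V$ that meets $d$ once. So in $H_1(X_d)$ we have $[c_+]-[c_-]=\pm\mu$, where $\mu$ is the meridian of $d$. Since $d$ has linking number zero with $T$, the class $\mu$ has order $|f+1|\ge3$. Thus $2\mu\ne0$, and the two $\mathrm{Spin}^c$ structures are different.

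By (E1), the element (\ref{eq:sum}) therefore does not lie in a single summand. On the other hand, (E6) applied to $d'$ shows that it is the invariant of a contact structure on $X_d$. This contradicts (E1).
\end{proof}

\begin{theorem}\label{thm:example}
The transverse knot $T\subset(S^3,\xi_{std})$ has genus $3$ and $sl(T)=5$. In every supporting open book it has $\delta=0$ and $\nu=1$. In particular, it is not transversely isotopic to the closure of a strongly quasipositive braid.
\end{theorem}

\begin{proof}
Suppose that $\nu=0$. A Bennequin surface with no negative band is sinkless with no negative saddle, so $T$ bounds a ribbon $F$. By (\ref{eq:ben}) its genus is $3$, and by Proposition~\ref{prop:unique} it is isotopic to $\Sigma$. The curve on $F$ that corresponds to $d$ is non-separating. It can therefore be realized as a Legendrian knot with $tb=f$ in the complement of $T$, which contradicts Proposition~\ref{prop:obstruct}. So $\nu\ge1$, and Theorem~\ref{thm:main} gives $\nu=1$.
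\end{proof}

\begin{remark}
The multi-curve $\Gamma_1$ is connected, so $\xi_1$ is isotopic to the standard contact structure, and $\Sigma$ is a ribbon for it. The topological type of $T$ is thus strongly quasipositive, in agreement with \cite{IS}. It has two transverse representatives of maximal self-linking number, of which one is strongly quasipositive and the other is not.
\end{remark}

\end{document}
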